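\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rot}{rot}

\title{Smallest Generating Sets for the Roger--Yang Arc Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For generic $A$, we show that $2g+n-1$ simple arcs generate the Kauffman bracket arc algebra of a surface of genus $g$ with $n\ge3$ punctures, and that fewer curves never do. Over the original coefficient ring, we show that the known generating set, of size exponential in $g$, is as small as possible.
\end{abstract}

\maketitle

Skein algebras of surfaces are one of the places where quantum topology meets hyperbolic geometry. For a punctured surface, Roger and Yang \cite{RY} enlarged the Kauffman bracket skein algebra by admitting arcs that end at the punctures. The resulting \emph{arc algebra}, also called the Roger--Yang skein algebra, quantizes decorated Teichm\"uller space \cite{RY, MoW, BKL}.

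Building on work of Bullock \cite{Bu}, Bobb, Peifer and Wong \cite{BPW} found a generating set with $n(4^g-1)+\binom n2 4^g$ elements for a surface of genus $g$ with $n\ge2$ punctures. They noted that this number is sharp for a few small surfaces, and they left open whether arcs alone can generate in positive genus. Presentations are known for punctured spheres \cite{ACDHM} and some other small surfaces \cite{BKPW, MaW}, and the algebra is orderly finitely generated \cite{BKL}. To our knowledge, however, the count of \cite{BPW} has not been lowered in positive genus. For the ordinary skein algebra, Przytycki and Sikora \cite{PS} proved an exponential lower bound over the integers. In contrast, Santharoubane \cite{Sa} showed that linearly many curves suffice once $A^2-A^{-2}$ is inverted, provided the surface has at most one boundary component.

In this paper we show that $2g+n$ simple curves generate the arc algebra once $A^2-A^{-2}$ is inverted. Over a field with $A^4\ne1$, and for $g\ge1$ and $n\ge3$, we find the least possible number exactly. It is $2g+n-1$, unless $(-A)^{4g-4+n}=1$, in which case it is $2g+n$. The same equation decides whether simple arcs alone generate. We also prove that denominators cannot be avoided: without them, the count of \cite{BPW} is optimal for all $g$ and all $n\ge 2$. For example, when $g=3$ and $n=5$, exactly $955$ generators are needed over the original ring, while $10$ arcs suffice over its field of fractions.

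\section{The arc algebra}

Let $\Sigma$ be a closed, connected, oriented surface of genus $g$, let $P=\{p_1,\dots,p_n\}\subset\Sigma$, and put $F_{g,n}=\Sigma\setminus P$. \emph{We assume $n\ge2$ throughout.} Let $R_n=\Z[A^{\pm1/2},v_1^{\pm1},\dots,v_n^{\pm1}]$.

A framed curve in $F_{g,n}\times[0,1]$ is a union of framed knots and framed arcs ending at punctures. We describe it by a diagram with vertical framing, in which the ends at each puncture are ordered by height. The arc algebra $\cA(F_{g,n})$ is the $R_n$-module spanned by isotopy classes of framed curves, modulo the following relations \cite{RY}.
\begin{enumerate}
\item[(R1)] At a crossing, $L=AL_++A^{-1}L_-$. Here $L_\pm$ are the two smoothings, and in $L_+$ a traveller arriving along the upper strand turns left.
\item[(R2)] For two ends at $p_i$ that are consecutive in height, $v_iL=A^{1/2}L_++A^{-1/2}L_-$. Here $L_\pm$ join the two ends into a strand passing on either side of $p_i$, and in $L_+$ a traveller arriving along the upper end keeps $p_i$ on the right.
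\item[(R3)] A circle bounding a disk without punctures equals $-A^2-A^{-2}$.
\item[(R4)] A circle bounding a disk with one puncture equals $A+A^{-1}$.
\end{enumerate}
The product is stacking. We put the left factor on top; the opposite convention has the same generating sets. For a commutative $R_n$-algebra $R\neq0$ we write $\cA_R=\cA(F_{g,n})\otimes_{R_n}R$, and generation always means generation as a unital $R$-algebra.

A \emph{simple arc} is an embedded arc joining two distinct punctures and missing the others. A \emph{simple knot} is an embedded circle in $F_{g,n}$ that is not of type (R3) or (R4). Both are called \emph{simple curves}. Up to isotopy, the unions of pairwise disjoint simple curves with no common endpoints, including the empty union, form a basis of $\cA_R$; see \cite[Theorem 2.4]{RY} and \cite{ACDHM, BKL}. The relations preserve homology modulo $2$, so $\cA_R$ is graded by $H_1(\Sigma,P;\Z/2)$.

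Our starting point is the following result.

\begin{prop}[\cite{BPW}]\label{prop:BPW}
The algebra $\cA(F_{g,n})$ is generated by $\binom n24^g$ simple arcs and $n(4^g-1)$ simple knots, and these knots are nonseparating in $\Sigma$.
\end{prop}

The last clause holds because each knot in \cite{BPW} runs exactly once over some genus handle. Put
\[ \nu=4g-4+n. \]
A \emph{filling graph} is a graph embedded in $\Sigma$, with vertex set $P$ and without loop edges, whose complement is a union of open disks. Its edges are simple arcs. There is a filling graph with $2g+n-1$ edges: identify opposite sides of a $(4g+2)$-gon, and add $n-2$ pendant edges.

\begin{thm}\label{thm:gen}
Let $g\ge1$, and let $R$ be a commutative $R_n$-algebra.
\begin{enumerate}
\item[(a)] Suppose $A-A^{-1}$ is invertible in $R$. The simple arcs generate $\cA_R$ if and only if $(-A)^\nu-1$ is invertible. In that case, if $n\ge3$, the edges of any filling graph generate $\cA_R$. In particular, $2g+n-1$ simple arcs do.
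\item[(b)] Suppose $A^2-A^{-2}$ is invertible in $R$. Then $\cA_R$ is generated by $n-1$ simple arcs and $2g+1$ simple knots.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:min}
Let $g\ge1$, and let $R$ be a field in which $A^4\ne1$. Let $\mu$ be the least number of simple curves that generate $\cA_R$. If $n\ge3$, then
\[
\mu=\begin{cases}2g+n-1&\text{if }(-A)^{\nu}\ne1,\\ 2g+n&\text{if }(-A)^{\nu}=1.\end{cases}
\]
If $n=2$, then $2g+1\le\mu\le2g+2$, and $\mu=2g+2$ when $(-A)^\nu=1$.
\end{thm}

\begin{thm}\label{thm:integral}
Let $g\ge0$, and suppose that $2$ and $A-1$ generate a proper ideal of $R$, as they do for $R=R_n$. Then the least number of elements, curves or not, that generate $\cA_R$ is exactly
\[ n(4^g-1)+\tbinom n24^g. \]
If $g\ge1$, no set of framed arcs generates $\cA_R$, even if the arcs may have crossings or both ends at one puncture.
\end{thm}

Section~\ref{sec:upper} constructs the generating sets, and Section~\ref{sec:lower} proves the lower bounds.

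\section{Linearly many generators}\label{sec:upper}

The argument has two parts. In Section~\ref{sub:arcs} we obtain all simple arcs from a few of them. In Section~\ref{sub:knots} we study knots modulo products of two simple arcs. There, carrying a nonseparating curve once around the surface produces the factor $(-A)^\nu$. The two parts are combined in Section~\ref{sub:sets}.

\subsection{Braids and twists}

Let $S$ be a compact connected surface with at least two punctures in its interior. Let $\Br(S)$ be its surface braid group on these punctures, which acts on isotopy classes of curves in $S$. We write $\sigma_\alpha$ for the half twist along a simple arc $\alpha$, and $T_a$ for the Dehn twist along a circle $a$. We use the following standard facts \cite{Be, FM, Se}.
\begin{enumerate}
\item[(B1)] The group $\Br(S)$ acts transitively on the simple arcs in $S$.
\item[(B2)] If $S$ is a disk, then $\Br(S)$ is generated by the half twists along the edges of any embedded tree whose vertices are the punctures.
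\item[(B3)] Suppose $S$ is obtained by attaching bands to a disk $D$ that contains its punctures. Then $\Br(S)$ is generated by $\Br(D)$ and one point push for each band. We may push any puncture along any embedded loop that misses the other punctures, runs once along that band, and otherwise stays in $D$.
\item[(B4)] Let $\lambda$ be an embedded circle through exactly one puncture $p$, and let $a,a'$ be its two parallel copies. The two pushes of $p$ along $\lambda$ are $(T_aT_{a'}^{-1})^{\pm1}$. Suppose a curve $t$ missing $p$ crosses $\lambda$ once, at $x$. Then these pushes drag $t$ across $p$ along the two halves of $\lambda$ between $x$ and $p$.
\end{enumerate}

Two simple arcs are \emph{adjacent} if they share exactly one endpoint and are otherwise disjoint. Part (a) of the next lemma is the device from the closing remarks of \cite{BPW}, and part (b) is the one used in \cite{Sa}.

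\begin{lem}\label{lem:twist}
Let $\cB$ be a subalgebra of $\cA_R$.
\begin{enumerate}
\item[(a)] If $A-A^{-1}$ is invertible and $\alpha,\beta\in\cB$ are adjacent simple arcs, then $\sigma_\alpha^{\pm1}(\beta)\in\cB$.
\item[(b)] If $A^2-A^{-2}$ is invertible, and a simple knot $a\in\cB$ crosses a simple curve $\beta\in\cB$ exactly once, then $T_a^{\pm1}(\beta)\in\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), let $p_i$ be the common endpoint. The two resolutions $\gamma_\pm$ at $p_i$ are the arcs $\sigma_\alpha^{\pm1}(\beta)$, in some order. By (R2),
\[ v_i\alpha\beta=A^{1/2}\gamma_++A^{-1/2}\gamma_-,\qquad v_i\beta\alpha=A^{-1/2}\gamma_++A^{1/2}\gamma_-. \]
This system has determinant $A-A^{-1}$. Part (b) follows in the same way from (R1), with determinant $A^2-A^{-2}$.
\end{proof}

Call a set of isotopy classes of simple arcs \emph{closed} if it contains $\sigma_\alpha^{\pm1}(\beta)$ whenever it contains adjacent arcs $\alpha$ and $\beta$. Let $\langle X\rangle$ be the smallest closed set containing $X$. When $A-A^{-1}$ is invertible, the subalgebra generated by $X$ contains $\langle X\rangle$. The definition is topological. So if a homeomorphism $\phi$ of $(\Sigma,P)$ satisfies $\phi^{\pm1}(X)\subset\langle X\rangle$, then $\phi$ preserves $\langle X\rangle$.

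\subsection{Producing all simple arcs}\label{sub:arcs}

The next proposition is a counterpart, for arcs, of the generation results for braid twist groups of Qiu and Zhou \cite{QZ}. We give a direct proof.

\begin{prop}\label{prop:arcs}
Let $n\ge3$. Let $S\subset\Sigma$ consist of a disk $D\supset P$ and disjoint bands $h_1,\dots,h_m$ attached to it, and suppose that $\Sigma\setminus S$ is a union of disks. Let $Y$ be the edge set of a tree embedded in $D$ with vertex set $P$. For each $r$, let $t_r$ be a simple arc in $D\cup h_r$ that runs once along $h_r$. Then $\langle Y\cup\{t_1,\dots,t_m\}\rangle$ contains every simple arc.
\end{prop}

\begin{proof}
\emph{Step 1: disks.} Let $Y'$ be the edge set of a tree embedded in a disk $\Delta\subset\Sigma$, with vertex set $P\cap\Delta$. Distinct edges are disjoint or adjacent, so the half twists along the edges preserve $\langle Y'\rangle$. By (B2) and (B1), $\langle Y'\rangle$ contains every simple arc in $\Delta$. In particular, $\langle Y\rangle$ contains every simple arc in $D$.

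\emph{Step 2: annuli.} Let $\cC_r$ be the set of simple arcs in the annulus $S_r=D\cup h_r$. We claim that $\cC_r\subset\langle Y\cup\{t\}\rangle$ for \emph{any} $t\in\cC_r$ that runs once along $h_r$.

The arc $t$ meets $D$ in two end segments, and these do not disconnect $D$. Hence there are simple arcs $s_1,\dots,s_{n-1}$ in $D$ which, together with $s_0=t$, form a core circle of $S_r$ through all the punctures. They lie in $\langle Y\rangle$ by Step 1. Since $n\ge3$, any two of $s_0,\dots,s_{n-1}$ are disjoint or adjacent. So $\langle s_0,\dots,s_{n-1}\rangle$ is preserved by each $\sigma_{s_i}$. It is also preserved by the braid that rotates the core circle by one step, since that braid permutes the $s_i$. These braids generate $\Br(S_r)$ \cite{KP}, and the claim follows from (B1).

\emph{Step 3: pairs of bands.} For $r\ne s$ we claim that $\Br(S_r)$ preserves $\cC_{rs}=\langle\cC_r\cup\cC_s\rangle$. The subgroup $\Br(D)$ preserves both $\cC_r$ and $\cC_s$. By (B3), it remains to treat one push $\rho$ of $p_1$ along an embedded circle $\lambda\subset S_r$ that runs once along $h_r$. Step 2 gives $\cC_{rs}=\langle\cC_r\cup\{t\}\rangle$ for any $t\in\cC_s$ that runs once along $h_s$, and $\rho$ preserves $\cC_r$. So it is enough to choose $\lambda$ and $t$ with $\rho^{\pm1}(t)\in\cC_{rs}$.

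Choose $\lambda$ so that $p_2,\dots,p_n$ lie on one side of the chord $\lambda\cap D$, and so that this side contains a foot of $h_s$. If it contains both feet, there is a choice of $t$ from $p_2$ to $p_3$ that misses $\lambda$, and then $\rho(t)=t$.

Otherwise choose $t$ from $p_2$ to $p_3$ crossing $\lambda$ exactly once, at a point $x$ such that the part of $t$ from $x$ to $p_2$ lies in $D$. Let $\lambda'$ be either half of $\lambda$ between $x$ and $p_1$, and let $\Delta$ be a thin disk neighborhood of $t\cup\lambda'$. By (B4), the corresponding one of $\rho^{\pm1}(t)$ is a simple arc in $\Delta$. Let $\alpha$ be the arc that follows $\lambda'$ from $p_1$ almost to $x$, and then runs beside $t$ to $p_2$. It lies in $S_r$, so $\alpha\in\cC_r$. Moreover, $\alpha\cup t$ is a tree in $\Delta$ through its three punctures. By Step 1, every simple arc in $\Delta$ lies in $\cC_{rs}$. This proves the claim.

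\emph{Step 4.} The case $m=0$ is Step 1. Otherwise, Step 2 shows that the closed set in the statement equals $\langle\cC_1\cup\dots\cup\cC_m\rangle$. By Step 3 it is preserved by every $\Br(S_r)$, and so by $\Br(S)$, using (B3). Every simple arc can be isotoped into $S$, so (B1) finishes the proof.
\end{proof}

\subsection{Trading knots for arcs}\label{sub:knots}

In this subsection $\delta=A-A^{-1}$ is invertible in $R$. Let $W\subset\cA_R$ be the $R$-span of all products of two simple arcs, and write $\equiv$ for equality modulo the submodule $W$.

Let $c$ be an oriented embedded circle in $F_{g,n}$, and let $\bar c$ be its reverse. A \emph{tether} of $c$ is an embedded path $\tau$ from a point of $c$ to a puncture, whose interior misses $c\cup P$. Let $c^\tau$ be the circle obtained by dragging $c$ along $\tau$ and across that puncture. Define
\[
e(c,\tau)=\begin{cases}\delta^{-1}(Ac+c^\tau)&\text{if $\tau$ leaves $c$ on the right},\\[2pt] -\delta^{-1}(A^{-1}c+c^\tau)&\text{if $\tau$ leaves $c$ on the left}.\end{cases}
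\]

These elements have a diagrammatic meaning. Suppose an oriented strand passes through a puncture. Let $\mathsf r$ and $\mathsf l$ be its two perturbations, having the puncture on the right and on the left respectively. Put
\[ \mathsf d=\delta^{-1}(A\mathsf r+\mathsf l),\qquad \mathsf u=-\delta^{-1}(A^{-1}\mathsf r+\mathsf l). \]
By (R2), $\mathsf d$ is a unit times the diagram whose incoming end at the puncture is the upper one. Likewise $\mathsf u$ is a unit times the diagram whose incoming end is the lower one. Solving gives
\begin{equation}\label{eq:du}
\mathsf r=\mathsf d+\mathsf u,\qquad \mathsf l=-A^{-1}\mathsf d-A\,\mathsf u .
\end{equation}
Now pull $c$ along $\tau$ until it passes through the puncture, and write $c^{\mathsf d}$ for the result in state $\mathsf d$. Then
\[ e(c,\tau)=\epsilon_\tau c^{\mathsf d}, \]
where $\epsilon_\tau=1$ for a tether on the right and $\epsilon_\tau=-A^{-1}$ for a tether on the left.

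Call two tethers \emph{independent} if they are disjoint, so that in particular they end at different punctures.

\begin{lem}\label{lem:tether}
The class $e(c)$ of $e(c,\tau)$ in $\cA_R/W$ does not depend on $\tau$. If $\tau$ and $\tau'$ are independent, and $c^{\mathsf{dd}}$ denotes $c$ pulled along both with state $\mathsf d$ at both punctures, then $e(c)\equiv\epsilon_\tau\epsilon_{\tau'}c^{\mathsf{dd}}$.
\end{lem}

\begin{proof}
Let $\tau$ and $\tau'$ be independent. Applying \eqref{eq:du} at the end of $\tau'$ shows that $e(c,\tau)-\epsilon_\tau\epsilon_{\tau'}c^{\mathsf{dd}}$ is a multiple of $c^{\mathsf{du}}$. The two punctures cut the circle into two simple arcs. In $c^{\mathsf{du}}$, one of these arcs is above the other at both ends, so $c^{\mathsf{du}}\in W$. By symmetry,
\[ e(c,\tau)\equiv\epsilon_\tau\epsilon_{\tau'}c^{\mathsf{dd}}\equiv e(c,\tau'). \]

It remains to join any two tethers by a sequence in which consecutive tethers are independent up to isotopy. Isotopies may slide the foot of a tether along $c$, since this does not change $c^\tau$. If $c$ separates $\Sigma$ with punctures on both sides, then tethers on opposite sides are independent, and we are done.

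Otherwise all punctures lie in one component $S$ of $\Sigma$ cut along $c$. If $S$ meets both sides of $c$, there is an independent pair with one tether on each side. So it suffices to connect the tethers on one given side. The group $\Br(S)$ acts transitively on these, since any tether can be shrunk to a short segment and the other punctures can then be moved in its connected complement.

We use Putman's method \cite{Pu}. Fix such a tether $\tau_0$, ending at $p_1$. Choose a chain of simple arcs $s_1,\dots,s_{n-1}$ in $S$ through $p_1,\dots,p_n$ that meets $\tau_0$ only at $p_1$. By (B2) and (B3), $\Br(S)$ is generated by the $\sigma_{s_i}$ and by pushes of $p_n$ along loops that miss $\tau_0$. All these generators fix $\tau_0$ except $\sigma_{s_1}$, and $\sigma_{s_1}^{\pm1}(\tau_0)$ is independent of $\tau_0$ up to isotopy. So for any word $\phi_1\cdots\phi_k$ in the generators and their inverses, consecutive tethers in the sequence $\phi_1\cdots\phi_j(\tau_0)$ are equal or independent.
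\end{proof}

\begin{lem}\label{lem:rules}
The classes $e(c)$ satisfy the following rules.
\begin{enumerate}
\item[(a)] $c\equiv e(c)+e(\bar c)$.
\item[(b)] If $\tau$ leaves $c$ on the right, then $e(c^\tau)\equiv-A^{-1}e(c)$.
\end{enumerate}
Let $a$ and $b$ be oriented circles with independent tethers $\tau_a$ and $\tau_b$, each missing the other circle. Put $E=e(a,\tau_a)\,e(b,\tau_b)$.
\begin{enumerate}
\item[(c)] Suppose $a$ and $b$ are disjoint, and $c$ is their oriented sum along a band that misses the tethers and punctures. Then $E\equiv-A^{2}e(c)$ if the band is attached on the right of $a$ and $b$, and $E\equiv-A^{-2}e(c)$ if it is attached on the left.
\item[(d)] Suppose $a$ and $b$ cross exactly once, and $c$ is the oriented smoothing. Then $E\equiv A^{\pm1}e(c)$, for a sign that depends on the crossing.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from the definition. For (b), the circles $c$ and $c^\tau$ are the perturbations $\mathsf r$ and $\mathsf l$ of the same circle through a puncture. So they have tethers for which the values of $e$ are $\mathsf d$ and $-A^{-1}\mathsf d$.

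In (c) and (d), the tethers are also independent tethers of $c$, on the same sides as before. By Lemma~\ref{lem:tether}, it suffices to compare $a^{\mathsf d}b^{\mathsf d}$ with $c^{\mathsf{dd}}$. Up to a unit, each of $a^{\mathsf d}$ and $b^{\mathsf d}$ is an arc that starts at a lower end and finishes at an upper end.

For (c) with the band on the right, draw the band horizontally, with $a$ running north on its west side and $b$ running south on its east side. The northwest and southeast strands then lead to upper ends, and the other two lead to lower ends. Replace the picture by a crossing whose upper strand joins northwest to southeast. The new diagram consists of two simple arcs, one above the other at both ends and at the crossing, so it lies in $W$. By (R1),
\[ A\,c^{\mathsf{dd}}+A^{-1}a^{\mathsf d}b^{\mathsf d}\in W. \]
If the band is on the left, the southwest and northeast strands lead to upper ends. The opposite crossing then gives $A^{-1}c^{\mathsf{dd}}+A\,a^{\mathsf d}b^{\mathsf d}\in W$.

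For (d), apply (R1) at the crossing of $a^{\mathsf d}b^{\mathsf d}$. The oriented smoothing is $c^{\mathsf{dd}}$. The other smoothing joins the two upper ends to each other and the two lower ends to each other, so it lies in $W$.
\end{proof}

\begin{prop}\label{prop:around}
If $c$ is a simple knot that is nonseparating in $\Sigma$, then $((-A)^\nu-1)\,c\in W$.
\end{prop}

\begin{proof}
Orient $c$. Starting from the right side of $c$, divide $\Sigma$ cut along $c$ into a row of $g-1$ two-holed tori without punctures, followed by $n$ once-punctured annuli. Let $c=c_0,c_1,\dots,c_{g-1+n}=c$ be the successive boundary circles, oriented so that the piece between $c_j$ and $c_{j+1}$ is on the right of $c_j$ and on the left of $c_{j+1}$. Across each annulus, $e(c_{j+1})\equiv-A^{-1}e(c_j)$ by Lemma~\ref{lem:rules}(b).

Now let $c_j$ and $c_{j+1}$ bound a two-holed torus $T$. Cut $T$ along two circles $a$ and $b$ into pairs of pants $Q\supset c_j$ and $Q'\supset c_{j+1}$. Orient $a$ and $b$ so that $Q$ is on their left. Up to isotopy, $c_j$ is the sum of $a$ and $b$ along a band in $Q$, attached on the left. Likewise $c_{j+1}$ is their sum along a band in $Q'$, attached on the right.

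The complement of the second band in $Q'$ is an annulus, and $\Sigma\setminus T$ is connected and contains $P$. So $a$ and $b$ have independent tethers that leave $T$ through $c_{j+1}$ and miss both bands. Applying Lemma~\ref{lem:rules}(c) twice with these same tethers gives
\[ -A^{-2}e(c_j)\equiv E\equiv-A^2e(c_{j+1}). \]
Hence $e(c_{j+1})\equiv A^{-4}e(c_j)$.

After a full circuit, $e(c)\equiv A^{-4(g-1)}(-A)^{-n}e(c)=(-A)^{-\nu}e(c)$. The same holds for $\bar c$, and Lemma~\ref{lem:rules}(a) completes the proof.
\end{proof}

\subsection{Generating sets for $\cA_R$}\label{sub:sets}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(a), except for the ``only if'' statement]
Suppose $(-A)^\nu-1$ is invertible. By Proposition~\ref{prop:around}, every nonseparating simple knot lies in $W$. So the simple arcs generate $\cA_R$, by Proposition~\ref{prop:BPW}.

Let $n\ge3$, and take a filling graph. Thicken a spanning tree to a disk, and thicken the remaining edges to bands. By Proposition~\ref{prop:arcs} and Lemma~\ref{lem:twist}(a), the subalgebra generated by the edges contains every simple arc.
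\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(b)]
Note that $A-A^{-1}$ is invertible, since it divides $A^2-A^{-2}$. Present $\Sigma$ as a $4g$-gon with opposite sides identified, with $p_1$ at the vertex and the other punctures inside. The sides become embedded loops $\lambda_1,\dots,\lambda_{2g}$ at $p_1$. We number them so that their half-edges occur around $p_1$ in the order $1,\dots,2g,1,\dots,2g$.

Let $a_r$ and $a_r'$ be the two parallel copies of $\lambda_r$. Let $s_1,\dots,s_{n-1}$ be a chain of simple arcs through $p_1,\dots,p_n$ that meets the loops only at $p_1$. We show that the subalgebra $\cB$ generated by
\[ s_1,\dots,s_{n-1},\qquad a_1,\dots,a_{2g},\qquad a_1' \]
is all of $\cA_R$.

\emph{Step 1: $\cB$ contains every simple arc.} Near $p_1$ we may draw the $\lambda_r$ as straight lines and $s_1$ as a ray. Then each generating knot crosses each other generator at most once. By Lemma~\ref{lem:twist}(b), the twists $T_{a_r}$ and $T_{a_1'}$ and their inverses preserve $\cB$.

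Let $\rho_r$ be the push of $p_1$ along $\lambda_r$. By (B4), $\rho_1$ preserves $\cB$. For $r\ne1$, the conjugate $T_{a_r}\rho_1T_{a_r}^{-1}$ is the push along $T_{a_r}(\lambda_1)$. Since $a_r$ crosses $\lambda_1$ once, next to $p_1$, this loop is the product of $\lambda_1$ and $\lambda_r^{\pm1}$, in some order, in $\pi_1(\Sigma\setminus\{p_2,\dots,p_n\},p_1)$. Hence every $\rho_r^{\pm1}$ preserves $\cB$.

If $n=2$, the $\lambda_r$ generate $\pi_1(\Sigma\setminus\{p_2\},p_1)$. The pushes of $p_1$ act transitively on simple arcs, because $p_1$ can be pushed along any such arc until it is next to $p_2$. If $n\ge3$, we apply Proposition~\ref{prop:arcs}, taking for $D$ a neighborhood of the chain, for $h_r$ a band along $\lambda_r$, and $t_r=\rho_r(s_1)$. In both cases $\cB$ contains every simple arc, so $W\subset\cB$.

\emph{Step 2: $\cB$ contains every nonseparating knot.} Call a circle $c$ \emph{good} if $e(c)$ and $e(\bar c)$ lie in $\cB/W$. Good circles lie in $\cB$, by Lemma~\ref{lem:rules}(a). By Lemma~\ref{lem:rules}(b), goodness depends only on the isotopy class of $c$ in the closed surface $\Sigma$. So in applying parts (c) and (d) of that lemma we may place the punctures where we like, and the required tethers exist. Consequently, a band sum of two disjoint good circles is good, and so are both smoothings of two good circles that cross once.

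For $r\ne1$, (B4) shows that $a_r'$ is one of $\rho_1^{\pm1}(a_r)$. Thus $a_r,a_r'\in\cB$ for all $r$. Since $a_r'=a_r^\tau$ for a short tether $\tau$, each $\lambda_r$ represents a good class in $\Sigma$.

Put $c_1=\lambda_1$. For $2\le r\le2g$, let $c_r$ be the smoothing of $\lambda_{r-1}\cup\lambda_r$ that joins each half-edge numbered $r-1$ to the next half-edge, numbered $r$. These good circles form a chain in $\Sigma$: up to isotopy, consecutive ones cross once and the others are disjoint. If $g\ge2$, let $c_0$ be a boundary component of a neighborhood of $c_1\cup c_2\cup c_3$. It is a band sum of $c_1$ and $c_3$, so it is good.

The $c_r$ are Humphries curves: they pairwise cross at most once, and their Dehn twists generate the mapping class group of $\Sigma$ \cite{FM}. We finish as in \cite{Sa}. Let $\mathcal G$ be the smallest set of isotopy classes in $\Sigma$ that contains the $c_r$ and is closed under smoothing pairs that cross once. Each $T_{c_r}^{\pm1}$ sends the Humphries curves into $\mathcal G$, and therefore preserves $\mathcal G$. So $\mathcal G$ contains every nonseparating class. All members of $\mathcal G$ are good, and Proposition~\ref{prop:BPW} now gives $\cB=\cA_R$.
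\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{A quantum torus quotient}

Let $\T$ be the $R$-algebra with basis $\{z^x : x\in H_1(\Sigma;\Z)\}$ and product $z^xz^y=A^{x\cdot y}z^{x+y}$, where $x\cdot y$ is the intersection number. Sending a curve to the sum of its two orientations is an idea of Frohman and Gelca \cite{FG} for the torus. Queffelec and Russell \cite{QR} gave it a diagrammatic form, and Marché \cite{Ma} used a related map at $A=\sqrt{-1}$. The version below has weights that make it kill all simple arcs.

\begin{prop}\label{prop:torus}
Suppose $(-A)^\nu=1$ in $R$. There is an algebra homomorphism $\Phi\colon\cA_R\to\T$ that vanishes on simple arcs and satisfies
\[ \Phi(c)=w(c)z^{[c]}+w(c)^{-1}z^{-[c]} \]
for every oriented simple knot $c$, where $w(c)$ is a unit. If $A-A^{-1}$ is invertible, then $\Phi$ is onto.
\end{prop}

\begin{proof}
Choose a nowhere vanishing vector field on $\Sigma\setminus\{p_n\}$. Its index at $p_n$ is $2-2g$. For an oriented immersed multicurve $c$ in $F_{g,n}$, let $\rot(c)$ be its winding number relative to this field. Choose a path from each $p_i$, $i<n$, to $p_n$. Let $m(c)$ be the total algebraic intersection of $c$ with these paths, normalized to equal $1$ on a small counterclockwise circle about $p_i$ for $i<n$. Put
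\[ w(c)=(-A^2)^{\rot(c)}(-A)^{-m(c)}. \]
Then $w(\bar c)=w(c)^{-1}$, and oriented smoothing does not change $w$.

A small counterclockwise circle has weight $-A^2$ if it encloses no puncture, and weight $A$ if it encloses some $p_i$ with $i<n$. If it encloses $p_n$, its weight is
\[ (-A^2)^{2g-1}(-A)^{n-1}=A(-A)^\nu=A \]
as well. It follows that sweeping a strand across any puncture multiplies $w$ by a fixed factor. In the notation of Section~\ref{sub:knots},
\begin{equation}\label{eq:w}
w(\mathsf l)=-A^{-1}w(\mathsf r).
\end{equation}

Define $\Phi$ to be zero on the basis elements that contain an arc. For a crossingless diagram $L$ without arcs, put
\[ \Phi(L)=\sum_o w(L,o)\,z^{[L,o]}, \]
summed over all orientations $o$ of $L$. By the weights just computed, this formula respects (R3) and (R4). So it defines a linear map, and it is valid whether or not $L$ is a basis element.

Let $L$ and $L'$ be basis elements. If they have different sets of endpoints, then $LL'$ has an odd number of ends at some puncture. In that case $\Phi(LL')=0=\Phi(L)\Phi(L')$.

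Suppose they have the same endpoints. Regard $L\cup L'$ as a graph whose vertices are the crossings and the common endpoints. Compute $\Phi(LL')$ by resolving every vertex and summing over orientations, and group the terms by the orientation induced on the edges of the graph. Within a group the homology class in $\Sigma$ is constant, and the sum over resolutions factors into local contributions at the vertices. Two kinds of local contribution vanish.
\begin{itemize}
\item Suppose both half-edges of $L$ point away from a crossing. In the $A$-smoothing the two oriented strands turn right, and in the other smoothing they turn left. The second smoothing therefore has winding number greater by $1$. The contribution is a multiple of $A+A^{-1}(-A^2)=0$.
\item Suppose the half-edge of $L$ points away from a puncture, so that the incoming end is the lower one. By (R2) and \eqref{eq:w}, the contribution is a multiple of $A^{-1/2}+A^{1/2}(-A^{-1})=0$.
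\end{itemize}

So in a surviving group $L$ has no source, and it points toward each of its endpoints. This is impossible if $L$ contains an arc, and then $\Phi(LL')=0$ as required.

If there are no arcs, every component of $L$ is a circle without sources, and so without sinks. Thus $L$ is coherently oriented. Every crossing has two incoming half-edges, so $L'$ is coherently oriented too. Only the oriented smoothing is then compatible at each crossing, and the group contributes
\[ A^{[L]\cdot[L']}\,w(L)\,w(L')\,z^{[L]+[L']}. \]
Summing over the orientations of $L$ and $L'$ gives $\Phi(L)\Phi(L')$.

Finally, if $A-A^{-1}$ is invertible, then \eqref{eq:w} gives $\Phi(e(c,\tau))=w(c)z^{[c]}$. Classes of embedded circles generate $H_1(\Sigma;\Z)$, so $\Phi$ is onto.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:gen}(a)]
If $(-A)^\nu-1$ is not invertible, pass to a residue field of $R$ in which it vanishes. There $\Phi$ sends the subalgebra generated by the simple arcs to scalars. It does not send a nonseparating simple knot to a scalar, so the simple arcs do not generate.
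\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The upper bounds are in Theorem~\ref{thm:gen}. Simple curves are nonzero and homogeneous for the grading by $H_1(\Sigma,P;\Z/2)$, and their degrees span this group. So the degrees of any generating set of curves must span it too. Its dimension is $2g+n-1$, whence $\mu\ge2g+n-1$. Applying the boundary map, whose image has dimension $n-1$, shows that at least $n-1$ of the generators are arcs.

Now let $(-A)^\nu=1$, and let $c_1,\dots,c_k$ be the knots in a generating set of simple curves. By Proposition~\ref{prop:torus}, the $\Phi(c_j)$ generate $\T$. Hence the classes $[c_j]$ generate $H_1(\Sigma;\Z)$, and $k\ge2g$.

If $k=2g$, these classes form a basis. So there is a homomorphism $\chi\colon H_1(\Sigma;\Z)\to R^\times$ with $\chi([c_j])=w(c_j)^{-2}$. The map $z^x\mapsto\chi(x)z^{-x}$ is then a nontrivial automorphism of $\T$ that fixes every $\Phi(c_j)$, which is a contradiction. Thus $k\ge2g+1$, and $\mu\ge2g+n$.
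\end{proof}

\subsection{The original coefficient ring}

As in the lower bound of \cite{PS} for the skein algebra, we specialize to a commutative algebra. We then count derivations at one point.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
The upper bound is Proposition~\ref{prop:BPW}. For the other statements we may pass to a residue field. So let $R$ be a field of characteristic $2$ with $A=1$, and hence $A^{1/2}=1$. The relations become
\[ L=L_++L_-,\qquad v_iL=L_++L_-, \]
and both kinds of small circle equal $0$. Sending the empty diagram to $1$ and all other diagrams to $0$ therefore defines an algebra homomorphism $\varepsilon\colon\cA_R\to R$.

Let $H=H_1(F_{g,n};\Z/2)$, and let $\partial_i\in H$ be the class of a small circle about $p_i$. The $\partial_i$ span the kernel $K$ of the map $H\to H_1(\Sigma;\Z/2)$, and $\dim K=n-1$. Choose the following data.
\begin{itemize}
\item A function $f\colon H\to R$ that vanishes on $K$ and is affine on each coset of $K$. That is, $y\mapsto f(x+y)-f(x)$ is additive on $K$ for every $x\in H$. These functions form a space of dimension $n(4^g-1)$.
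\item An arbitrary $R$-valued function $u$ on the classes in $H_1(\Sigma,P;\Z/2)$ whose boundary consists of exactly two punctures. These functions form a space of dimension $\binom n24^g$.
\end{itemize}

We count the components of a framed curve as those of a $1$-manifold, so two arcs ending at the same puncture are different components. Set $\theta(L)=0$ unless $L$ has exactly one component. If it has one, set
\[
\theta(L)=\begin{cases}
f([L])&\text{if $L$ is a knot},\\
u([L])&\text{if $L$ is an arc with distinct endpoints},\\
v_i^{-1}\bigl(f(x)+f(x+\partial_i)\bigr)&\text{if $L$ is an arc with both ends at $p_i$}.
\end{cases}
\]
In the last line, $x$ and $x+\partial_i$ are the classes of the two closures of $L$ near $p_i$. Since $f$ is affine on cosets, this value depends only on $i$ and on the image of $x$ in $H_1(\Sigma;\Z/2)$, a group that embeds in $H_1(\Sigma,P;\Z/2)$. So for every arc, $\theta$ depends only on its endpoints and its relative class.

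We check that $\theta$ respects the relations. It respects (R3) and (R4) because $f$ vanishes on $K$. There are four cases for (R1) and (R2).
\begin{itemize}
\item \emph{A component crosses itself.} One smoothing has an extra component, and so has value $0$. The other has the same number of components, the same endpoints and the same class as $L$, and so has the same value.
\item \emph{Two different components cross.} Here $\theta(L)=0$. The two smoothings have the same number of components, the same endpoints and the same class, so their values cancel.
\item \emph{Two ends at $p_i$ belong to different arcs.} Again $\theta(L)=0$. If $L_+$ and $L_-$ are connected, they are arcs with the same endpoints and relative class, so their values cancel. Otherwise both values are $0$.
\item \emph{Two ends at $p_i$ belong to the same arc.} If $L$ is connected, the relation is the definition of $\theta(L)$. Otherwise all three values are $0$.
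\end{itemize}

Thus $\theta$ is a linear functional on $\cA_R$. It vanishes on $1$ and on every product of two nonempty diagrams, so
\[ \theta(xy)=\varepsilon(x)\theta(y)+\theta(x)\varepsilon(y). \]
Such a derivation is determined by its values on any generating set. Every class in the domain of $f$ or $u$ is represented by a connected framed curve, so the linear map $(f,u)\mapsto\theta$ is injective. Hence every generating set has at least $n(4^g-1)+\binom n24^g$ elements.

If $g\ge1$, take $u=0$, and let $f$ be the indicator function of a coset other than $K$. Then $\theta$ is nonzero, but it vanishes on every framed arc, and so on the subalgebra that the arcs generate.
\end{proof}

\subsection{Remarks}

The question in \cite{BPW} about generating with arcs has two answers in positive genus. Over $R_n$ it cannot be done, by Theorem~\ref{thm:integral}. Over the field of fractions of $R_n$ it can be done with simple arcs, by Theorem~\ref{thm:gen}(a).

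For the sphere, Proposition~\ref{prop:BPW} involves no knots. Step 1 of the proof of Proposition~\ref{prop:arcs} then shows that the $n-1$ edges of any spanning tree generate whenever $A-A^{-1}$ is invertible. This is also visible from the commutation relations in \cite{ACDHM}, and the grading shows that fewer curves do not suffice. So the value $2g+n-1$ persists in genus $0$.

Some cases remain open. For $n=2$ and $(-A)^\nu\ne1$, Theorem~\ref{thm:min} leaves a gap of one. We have not found the minimum over all fields with $A^4=1$. Finally, Theorem~\ref{thm:min} concerns generating sets of curves, whereas Theorem~\ref{thm:integral} concerns arbitrary elements. For generic $A$, our lower bounds do not exclude smaller generating sets made of linear combinations of curves.

\end{document}
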